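\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cok}{\mathbf{Cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\al}{\alpha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

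\title{A short proof of cokernel universality for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Van Peski proved that for independent $n\times n$ random integer matrices with balanced iid entries, the cokernels of $M_1,M_1M_2,\dots,M_1\cdots M_k$ have a universal joint limit law at any finite set of primes. We give a short, self-contained proof of this theorem, and of its refinement to flags by Huang, Nguyen and Van Peski. Following Lvov, we replace the columns by uniform ones, one at a time. The simplification lies in the estimate for a single replacement, which we obtain by counting the linear relations among a random subset of the rows. The proof needs no moment problem, no symmetric functions, and no division of vectors into structured and unstructured ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

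The classical theory of random matrix products, begun in \cite{Bellman,FK}, is largely about singular values. For an integer matrix $M\in\Mat_n(\Z)$ the corresponding invariant is the Smith normal form, or equivalently the cokernel
$$\cok(M):=\Z^n/M\Z^n.$$
One may fix $n$ and multiply many matrices, as in \cite{VP}, or fix the number of factors and let $n$ grow. This paper is about the second regime.

For a single matrix the limit is the distribution of Cohen and Lenstra \cite{CL}. Write $(q;q)_n:=\prod_{i=1}^n(1-q^i)$, allowing $n=\infty$. For every finite abelian $p$-group $B$, the $p$-Sylow subgroup of the cokernel satisfies
\begin{equation}\label{eq:CL}
\lim_{n\to\infty}\P\big(\cok(M)[p^\infty]\simeq B\big)=\frac{(p^{-1};p^{-1})_\infty}{\#\Aut(B)}.
\end{equation}
Friedman and Washington \cite{FW} showed this for Haar matrices over $\Z_p$. Wood \cite{W1} showed it for all matrices whose entries are independent and not too concentrated modulo $p$; see also Maples \cite{Maples}.

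Nguyen and Van Peski \cite{NVP} extended \eqref{eq:CL} to products. Any proof of their theorem has to answer two questions:
\begin{enumerate}
\item[(Q1)] Why does the limit not depend on the distribution of the entries?
\item[(Q2)] Why is it given by counts of surjections and automorphisms?
\end{enumerate}
Our aim is to answer each by a short direct argument.

\subsection{Main results.}
Fix $k\ge1$, $\al\in(0,1/2]$ and a nonempty finite set of primes $P$. A \emph{$P$-group} is a finite abelian group whose order has all its prime factors in $P$. For a finitely generated abelian group $G$ we put $G[P]:=\bigoplus_{p\in P}G[p^\infty]$. We write $\Sur(G,H)$ for the set of surjective homomorphisms from $G$ to $H$, and set
$$\gamma_n:=\prod_{p\in P}(p^{-1};p^{-1})_n,\qquad \gamma:=\gamma_\infty.$$

\begin{definition}
A random integer $\xi$ is \emph{$\al$-balanced} if $\P(\xi\equiv r \bmod p)\le 1-\al$ for all $p\in P$ and $r\in\Z$. For a random element of $\Z/a\Z$ we use the same definition, with $P$ the set of primes dividing $a$. A random vector or matrix is $\al$-balanced if its entries are independent and $\al$-balanced.
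\end{definition}

In the next three theorems, $M_1,\dots,M_k$ are independent $\al$-balanced matrices in $\Mat_n(\Z)$ for each $n$. The first two are Theorems 1.1 and 1.2 of \cite{NVP}. They are stated there under the stronger assumption that the entries are iid and balanced at every prime.

\begin{theorem}\label{thm:prod}
For every $P$-group $B$,
$$\lim_{n\to\infty}\P\big(\cok(M_1\cdots M_k)[P]\simeq B\big)=\gamma^k\,\frac{\#\{0=G_0\le G_1\le\dots\le G_k=B\}}{\#\Aut(B)}.$$
\end{theorem}

\begin{theorem}\label{thm:joint}
For all $P$-groups $B_1,\dots,B_k$, with $B_0:=0$,
$$\lim_{n\to\infty}\P\big(\cok(M_1\cdots M_j)[P]\simeq B_j,\ 1\le j\le k\big)=\gamma^k\prod_{j=1}^k\frac{\#\Sur(B_j,B_{j-1})}{\#\Aut(B_j)}.$$
\end{theorem}

It costs nothing to keep track of the maps induced by the inclusions $M_1\cdots M_{j+1}\Z^n\subset M_1\cdots M_j\Z^n$. A \emph{$k$-sequence}, or flag, is a diagram $\BB=(B_k\surj\dots\surj B_1)$ of $P$-groups and surjections. An isomorphism between two diagrams of this shape is a $k$-tuple of group isomorphisms commuting with the maps. The following refinement was conjectured in \cite{NVP} and first proved in \cite{HNVP}.

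\begin{theorem}\label{thm:flag}
For every $k$-sequence $\BB$,
$$\lim_{n\to\infty}\P\Big(\big(\cok(M_1\cdots M_k)[P]\to\dots\to\cok(M_1)[P]\big)\simeq\BB\Big)=\frac{\gamma^k}{\#\Aut(\BB)}.$$
\end{theorem}

All three follow from a comparison with uniform matrices, which answers (Q1). Let $a\ge2$, $R=\Z/a\Z$ and $V=R^n$. To $A_1,\dots,A_k\in\Mat_n(R)$ we attach the decreasing chain of subgroups
$$\Phi(A_1,\dots,A_k):=(A_1V,\ A_1A_2V,\ \dots,\ A_1\cdots A_kV).$$
We write $\dtv$ for the total variation distance between the laws of two random variables.

\begin{theorem}\label{thm:tv}
Let $M_1,\dots,M_k\in\Mat_n(R)$ be independent and $\al$-balanced, and let $U_1,\dots,U_k\in\Mat_n(R)$ be independent and uniform. Then
$$\dtv\big(\Phi(M_1,\dots,M_k),\Phi(U_1,\dots,U_k)\big)\le kn\,e^{a/\al}\Big(1-\frac{4\al^2}{a^2}\Big)^n.$$
\end{theorem}

\subsection{Earlier proofs.}
The proof in \cite{NVP} uses the moment method of Wood \cite{W0,W1}. It estimates joint moments by following codes, and non-codes of each depth, through the product. It then computes the moments of the limit with Hall--Littlewood polynomials and solves a joint moment problem. The shorter proof in \cite{HNVP} combines similar moment estimates with the categorical moment theorem of Sawin and Wood \cite{SW} and with Huang's computation for Haar matrices \cite{Huang}.

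A second line of work compares directly with the uniform model. It includes the exposure arguments of Maples \cite{Maples} and, for matrices with symmetries, of Shen \cite{Shen}. The closest work to ours is that of Lvov. In \cite{L1} he applies Lindeberg's replacement method to the columns of an iid matrix over a finite local ring. In \cite{L2} he deduces universality for products and flags by replacing the factors from last to first. For $a$ a prime power and iid entries, this gives a bound as in Theorem \ref{thm:tv}, in general with a better exponential rate.

The difficulty in Lvov's approach is the ``column-swapping estimate'', which bounds the cost of one replacement. Its proof in \cite{L1} decomposes measures on finite modules and then invokes two further inequalities, each proved in a section of its own. One controls the components of the decomposition. The other controls the surjections that annihilate the matrix with atypically large probability.

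\subsection{Methods, relations and random sets of rows.}
We take the replacement scheme from \cite{L1,L2}. Our contribution is a half-page proof of the estimate behind it, Proposition \ref{prop:key}. This proof applies to any modulus $a$. It therefore treats several primes jointly, as Theorem \ref{thm:joint} requires and as a local ring does not allow. It also permits entries with different distributions.

By Fourier inversion, one replacement costs at most $\sum_v\rho^{|v|}$ for a fixed $\rho<1$. Here $v$ runs over the nonzero linear relations among the rows of the other $n-1$ columns, and $|v|$ is the number of nonzero coordinates of $v$. Estimating the terms one at a time would force us to sort the $v$ by their structure modulo the divisors of $a$. Instead we read $\rho^{|v|}$ as the probability that a random set of rows contains the support of $v$. The whole sum is then the expected number of nonzero relations among the rows in that set. There are typically about $\rho n$ such rows, each of length $n-1$, and exposing them in turn shows that this expectation is exponentially small.

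The ingredients are classical, and we prove all of them. Lemma \ref{lem:odlyzko} is a form of Odlyzko's lemma \cite{Odlyzko}. Lemma \ref{lem:fourier} is the usual Fourier bound, with a character estimate as in \cite[Lemma 4.2]{W0}. Writing a weight enumerator as an average over subsets goes back to Greene \cite{Greene}, and related comparisons with random erasures are used in coding theory \cite{PB}. We are not aware of an earlier use of this identity for cokernel universality. For (Q2) we count lattices in the manner of \cite{FW,Huang}, and we use the orbit-stabilizer argument of \cite[Section 10]{NVP}.

\subsection{Plan of paper.}
Section \ref{sec:lemmas} contains two lemmas on a single random vector. We prove Theorem \ref{thm:tv} in Section \ref{sec:compare}, and Theorems \ref{thm:prod}--\ref{thm:flag} in Section \ref{sec:count}. Section \ref{sec:extra} is not needed for these results; it recovers the remaining two theorems from the introduction of \cite{NVP}.

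\section{Supporting lemmas}\label{sec:lemmas}

With $R=\Z/a\Z$ and $V=R^n$ as above, put
$$\beta:=1-\al,\qquad \rho:=1-\frac{4\al}{a^2}\in[1/2,1).$$
For $v\in V$ let $\supp v:=\{i:v_i\ne0\}$ and $|v|:=\#\supp v$. For a subgroup $W\le V$ let $W^\perp:=\{v\in V: v\cdot w=0\text{ for all }w\in W\}$.

\begin{lemma}\label{lem:odlyzko}
Let $X\in R^m$ be $\al$-balanced, and let $H\le R^m$ be generated by $s\le m$ elements. Then for every nonzero $t\in R$,
$$\P(tX\in H)\le\beta^{m-s}.$$
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing the additive order of $t$. Then $a/p$ is a multiple of $t$ in $R$, so $tX\in H$ implies $(a/p)X\in H$. Multiplication by $a/p$ identifies $\F_p^m$ with the $p$-torsion of $R^m$. Hence the last event says that $X\bmod p$ lies in the subspace $E\le\F_p^m$ corresponding to the $p$-torsion of $H$.

The kernel and cokernel of multiplication by $p$ on $H$ have the same size, so $|E|=|H/pH|\le p^s$. Thus some $s$ coordinates determine all the others on $E$. Given these $s$ coordinates of $X$, each of the other $m-s$ must take a prescribed value modulo $p$.
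\end{proof}

\begin{lemma}\label{lem:fourier}
Let $X\in V$ be $\al$-balanced, $Y\in V$ uniform, and $W\le V$ a subgroup. Then the random cosets $X+W$ and $Y+W$ satisfy
$$\dtv(X+W,Y+W)\le\sum_{0\ne v\in W^\perp}\rho^{|v|}.$$
\end{lemma}

\begin{proof}
Put $\psi(x):=\exp(2\pi i x/a)$ for $x\in R$. Let $\xi$ be an entry of $X$, let $\xi'$ be an independent copy, and let $0\ne t\in R$. The difference $\xi-\xi'$ is $\al$-balanced, so $\P(t(\xi-\xi')\ne0)\ge\al$ by Lemma \ref{lem:odlyzko} with $m=1$, $s=0$. Since $1-\cos(2\pi/a)=2\sin^2(\pi/a)\ge8/a^2$,
$$|\E\,\psi(t\xi)|^2=\E\cos\frac{2\pi t(\xi-\xi')}{a}\le1-\frac{8\al}{a^2}\le\rho^2.$$
By independence, $|\E\,\psi(v\cdot X)|\le\rho^{|v|}$ for all $v\in V$.

The characters of $V/W$ are the maps $x\mapsto\psi(v\cdot x)$ with $v\in W^\perp$. Fourier inversion therefore gives
$$\P(X\in x+W)-\frac1{|V/W|}=\frac1{|V/W|}\sum_{0\ne v\in W^\perp}\psi(-v\cdot x)\,\E\,\psi(v\cdot X).$$
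Take absolute values and sum over the cosets $x+W$.
\end{proof}

\section{Column replacement and the proof of Theorem \ref{thm:tv}}\label{sec:compare}

The key estimate is the following.

\begin{proposition}\label{prop:key}
Let $N$ be an $\al$-balanced $n\times(n-1)$ matrix over $R$, and let $K:=\{v\in V:v^TN=0\}$ be the group of relations among its rows. Then
$$\E\sum_{0\ne v\in K}\rho^{|v|}\le e^{a/\al}\Big(1-\frac{4\al^2}{a^2}\Big)^n.$$
\end{proposition}

We first deduce the theorem. A homomorphism sends a uniform element to a uniform element of its image. So for fixed $T\in\Mat_n(R)$ and uniform $U\in\Mat_n(R)$,
\begin{equation}\label{eq:uniform}
\text{the columns of $TU$ are independent and uniform in $TV$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tv}, assuming Proposition \ref{prop:key}]
We pass from $(M_1,\dots,M_k)$ to $(U_1,\dots,U_k)$ in $kn$ steps, each replacing one column by an independent uniform vector. The columns of $M_k$ are replaced first, then those of $M_{k-1}$, and so on. By the triangle inequality, it suffices to show that one step changes the law of $\Phi$ by at most the bound in Proposition \ref{prop:key}.

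A step compares two tuples of the form
$$(M_1,\dots,M_{j-1},A,U_{j+1},\dots,U_k),$$
where one column of $A$ is an $\al$-balanced vector $X$ before the step and a uniform vector $Y$ after it. The other columns of $A$ form an $n\times(n-1)$ matrix $N$. This matrix is $\al$-balanced, because a uniform element of $R$ is $\al$-balanced when $\al\le1/2$.

Condition on $M_1,\dots,M_{j-1}$ and $N$. Put $T:=M_1\cdots M_{j-1}$, and let $W$ be the column span of $N$, so that $W^\perp=K$. Suppose the distinguished column takes the value $x$. The first $j-1$ terms of $\Phi$ do not involve $x$, and the $j$th is
$$TAV=T(W+Rx).$$
The later terms, if any, are functions of $TAU_{j+1}$ and $U_{j+2},\dots,U_k$. By \eqref{eq:uniform} their joint law depends only on $TAV$. Thus the law of the whole chain depends on $x$ only through the coset $x+W$.

It follows that the conditional laws of $\Phi$ before and after the step are within $\dtv(X+W,Y+W)$ of each other. Apply Lemma \ref{lem:fourier}, average over the conditioning, and use Proposition \ref{prop:key}.
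\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $N_1,\dots,N_n\in R^{n-1}$ be the rows of $N$. For $S\subset\{1,\dots,n\}$, let $H_S$ be the span of the rows indexed by $S$, and let $K_S:=\{v\in K:\supp v\subset S\}$. Both depend only on these rows.

{\bf A fixed set of rows.} For $i\notin S$, the homomorphism $v\mapsto v_i$ on $K_{S\cup\{i\}}$ has kernel $K_S$ and image $\{t\in R:tN_i\in H_S\}$. Applying Lemma \ref{lem:odlyzko} to each nonzero $t$ gives
$$\E\big[\,|K_{S\cup\{i\}}|\ \big|\ (N_l)_{l\in S}\big]\le|K_S|\,\big(1+a\beta^{\,n-1-|S|}\big).$$
Start from $|K_\emptyset|=1$ and add the elements of $S$ one at a time. We obtain
\begin{equation}\label{eq:fixedS}
\E\,|K_S|\le\prod_{r=0}^{|S|-1}\big(1+a\beta^{\,n-1-r}\big)\le\exp\Big(\frac a\al\,\beta^{\,n-|S|}\Big)\le1+e^{a/\al}\beta^{\,n-|S|}.
\end{equation}
The second inequality sums a geometric series. The third uses $e^{cy}\le1+ye^c$ for $0\le y\le1$, which holds by convexity.

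{\bf A random set of rows.} Now let $S$ contain each index with probability $\rho$, independently of the other indices and of $N$. Then $\P(\supp v\subset S)=\rho^{|v|}$ for every $v$. So for each value of $N$,
$$\sum_{0\ne v\in K}\rho^{|v|}=\E_S\big(|K_S|-1\big).$$
By \eqref{eq:fixedS}, the expectation of this over $N$ is at most
$$e^{a/\al}\,\E_S\,\beta^{\,n-|S|}=e^{a/\al}\big(\rho+(1-\rho)\beta\big)^n=e^{a/\al}\Big(1-\frac{4\al^2}{a^2}\Big)^n.\qedhere$$
\end{proof}

\section{Counting chains and the proofs of Theorems \ref{thm:prod}--\ref{thm:flag}}\label{sec:count}

It remains to compute in the uniform model. By the \emph{quotient} of a chain $V=L_0\ge L_1\ge\dots\ge L_k$ we mean the sequence $V/L_k\surj\dots\surj V/L_1$.

\begin{proposition}\label{prop:uniform}
Let $\BB$ be a $k$-sequence. Suppose that $P$ is the set of primes dividing $a$, and that $a/p$ annihilates $B_k$ for each $p\in P$. Then
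$$\P\big(\text{the quotient of }\Phi(U_1,\dots,U_k)\text{ is isomorphic to }\BB\big)=\frac{\gamma_n^k}{\#\Aut(\BB)}\cdot\frac{\#\Sur(V,B_k)}{|B_k|^n}.$$
The last fraction is nondecreasing in $n$ and tends to $1$.
\end{proposition}

\begin{proof}
Fix a chain $(L_j)$ whose quotient is isomorphic to $\BB$. For $p\in P$, each $L_j$ contains $(a/p)V$, which is the whole $p$-torsion of $V$ and has order $p^n$. Hence $L_j/pL_j\simeq\F_p^n$.

Condition on $U_1,\dots,U_{j-1}$ with $U_1\cdots U_{j-1}V=L_{j-1}$. By \eqref{eq:uniform}, the columns of $U_1\cdots U_j$ all lie in $L_j$ with probability $[L_{j-1}:L_j]^{-n}$, and given this they are independent and uniform in $L_j$. They generate $L_j$ if and only if they span $L_j/pL_j$ for every $p\in P$, since a maximal subgroup has prime index. These events are independent by the Chinese remainder theorem, and have probabilities $|\GL_n(\F_p)|/p^{n^2}=(p^{-1};p^{-1})_n$. Multiplying over $j$,
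$$\P\big(\Phi(U_1,\dots,U_k)=(L_1,\dots,L_k)\big)=\gamma_n^k\,|B_k|^{-n}.$$

A surjection $V\surj B_k$ is the same thing as a chain together with an isomorphism from its quotient to $\BB$: the chain consists of the kernels of the composites $V\surj B_k\surj B_j$. So there are $\#\Sur(V,B_k)/\#\Aut(\BB)$ chains with quotient isomorphic to $\BB$, which proves the formula.

The last fraction is the probability that $n$ independent uniform elements generate $B_k$. It is nondecreasing, and it tends to $1$ because each proper subgroup contains all $n$ elements with probability at most $2^{-n}$.
\end{proof}

Reduction modulo $a$ does not distinguish $\Z$ from $\Z/a\Z$, so we also need to know that the cokernels are usually finite.

\begin{lemma}\label{lem:singular}
If $M\in\Mat_n(\Z)$ is $\al$-balanced, then $\P(\det M=0)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $a=p^{\ell+1}$ with $p\in P$. Each of the at most $a^n$ surjections $V\surj R$ annihilates $UV$ with probability $a^{-n}$, where $U$ is uniform. If one of them does, then so do its multiples by the units of $R$, of which there are at least $p^\ell$. By Markov's inequality,
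\begin{equation}\label{eq:markov}
\P\big(V/UV\text{ surjects onto }\Z/p^{\ell+1}\Z\big)\le p^{-\ell}.
\end{equation}
If $\det M=0$, then $\cok(M)$ surjects onto $\Z$, and so $V/MV$ surjects onto $R$. Theorem \ref{thm:tv} with $k=1$ now gives $\limsup_n\P(\det M=0)\le p^{-\ell}$, and $\ell$ is arbitrary.
\end{proof}

From now on we discard the event, of probability $o(1)$, that some $M_j$ is singular. The groups $C_j:=\cok(M_1\cdots M_j)$ are then finite, and their $P$-parts form a $k$-sequence.

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Take $a:=|B_k|\prod_{p\in P}p$, so that each $a/p$ annihilates every $B_j$. After reducing the matrices modulo $a$, the quotient of $\Phi(M_1,\dots,M_k)$ is the sequence $(C_j/aC_j)_j$.

We claim that $(C_j[P])_j\simeq\BB$ if and only if $(C_j/aC_j)_j\simeq\BB$. Either condition implies that $a$ annihilates every $C_j[P]$. For the first this is clear. For the second, a summand $\Z/p^\ell\Z$ of $C_j$ with $p\in P$ and $p^\ell\nmid a$ would give an element of $C_j/aC_j$ not annihilated by $a/p$. So under either condition the natural maps $C_j[P]\to C_j/aC_j$ form an isomorphism of sequences, which proves the claim.

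The theorem now follows from Theorem \ref{thm:tv} and Proposition \ref{prop:uniform}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:prod} and \ref{thm:joint}]
In each case we sum Theorem \ref{thm:flag} over finitely many isomorphism classes of $k$-sequences. When a finite group $\Gamma$ acts on a finite set $\Omega$, the orbit-stabilizer theorem shows that the sum of $1/|\text{stabilizer}|$ over the orbits is $|\Omega|/|\Gamma|$.

For Theorem \ref{thm:joint}, the classes with terms $B_1,\dots,B_k$ are the orbits of
$$\Gamma=\prod_{j=1}^k\Aut(B_j)\qquad\text{on}\qquad\Omega=\prod_{j=1}^k\Sur(B_j,B_{j-1}).$$
For Theorem \ref{thm:prod}, the classes with $B_k\simeq B$ are the orbits of $\Gamma=\Aut(B)$ on the set $\Omega$ of chains $0=G_0\le\dots\le G_k=B$, via $B_j=B/G_{k-j}$. In both cases the stabilizer is the automorphism group of the sequence. The limit is therefore $\gamma^k|\Omega|/|\Gamma|$, as stated.
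\end{proof}

\begin{remark}
When $P=\{p\}$, the same proofs apply to $\al$-balanced matrices over $\Z_p$, with $\cok(M)=\Z_p^n/M\Z_p^n$. This gives the $p$-adic versions of Theorems \ref{thm:prod} and \ref{thm:joint} that appear in \cite{NVP}.
\end{remark}

\section{Total mass and coranks over $\F_p$}\label{sec:extra}

The first corollary, together with the orbit count above, is \cite[Theorem 1.3]{NVP}. The second contains \cite[Theorem 1.4]{NVP}.

\begin{corollary}
The numbers $\gamma^k/\#\Aut(\BB)$ sum to $1$ over the isomorphism classes of $k$-sequences.
\end{corollary}

\begin{proof}
Let $b:=\prod_{p\in P}p^\ell$ with $\ell\ge1$, and let $a:=b^k\prod_{p\in P}p$. Summing the formula of Proposition \ref{prop:uniform} over the classes with $b^kB_k=0$ gives $\P(b^kV\subset U_1\cdots U_kV)$. This event holds if $bV\subset U_jV$ for every $j$. If $bV\not\subset U_jV$, then $V/U_jV$ surjects onto $\Z/p^{\ell+1}\Z$ for some $p\in P$. By \eqref{eq:markov}, applied to $U_j\bmod p^{\ell+1}$, the sum therefore lies between $1-k\sum_{p\in P}p^{-\ell}$ and $1$. Take out the factor $\gamma_n^k$, let $n\to\infty$ using monotone convergence, and then let $\ell\to\infty$.
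\end{proof}

\begin{corollary}
Let $M_1,\dots,M_k\in\Mat_n(\F_p)$ be independent and $\al$-balanced. Fix integers $r_1,\dots,r_k\ge0$, and put $s_j:=r_1+\dots+r_j$ and $q:=1/p$. Then
$$\lim_{n\to\infty}\P\big(\rank(M_1\cdots M_j)=n-s_j,\ 1\le j\le k\big)=\prod_{j=1}^k\frac{q^{r_js_j}\,(q;q)_\infty}{(q;q)_{r_j}(q;q)_{s_j}}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:tv} with $a=p$, we may take the matrices uniform. Condition on $M_1,\dots,M_{j-1}$, and suppose that $L:=M_1\cdots M_{j-1}V$ has dimension $n-s_{j-1}$, where $s_0:=0$. The number of subspaces of $L$ of codimension $r_j$ is
$$q^{-r_j(n-s_j)}\frac{(q;q)_{n-s_{j-1}}}{(q;q)_{r_j}(q;q)_{n-s_j}}.$$
By \eqref{eq:uniform}, each of them equals $M_1\cdots M_jV$ with probability $q^{r_jn}(q;q)_n/(q;q)_{s_j}$. The product of these two quantities tends to the $j$th factor in the statement.
\end{proof}

\end{document}
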